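\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title[Liv\v{s}ic regularity for Lie groups]{General measurable Liv\v{s}ic regularity for Lie groups via transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a measurable Liv\v{s}ic regularity theorem for cocycles with values in an arbitrary Lie group. The hypotheses concern only the untwisted transfer operator and the function space on which it acts, and no bunching, integrability or ergodicity is required. We apply the theorem to piecewise expanding interval maps and to virtually expanding maps. We also extend the real-valued theorem of I.~D. Morris to invertible systems and Banach spaces of distributions, a problem which he left open.
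\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $T$ be a measure-preserving transformation of a probability space $X$ and let $G$ be a Lie group. A map $A\colon X\to G$ is a \emph{coboundary} if $A=(h\circ T)h^{-1}$ a.e.\ for some measurable $h\colon X\to G$. Equations of this kind govern the ergodicity of group extensions and the degeneracy of limit laws. Ergodic theory supplies only measurable solutions, so one wishes to know that $h$ is automatically as regular as $A$. The first such theorems are due to Liv\v{s}ic \cite{Li71,Li72}. Over uniformly hyperbolic systems, compact groups were treated by Parry and Pollicott \cite{PaPo97}. Non-compact groups were treated in \cite{NiPo01,PoWa01} under \emph{bunching} conditions, which restrict the growth of the cocycle relative to the hyperbolicity of $T$. Similar conditions appear in the results for discontinuous and non-uniformly hyperbolic systems in \cite{BrHoNi05,NiSc03}. Butler \cite{Bu18} removed bunching for H\"older linear cocycles over uniformly hyperbolic systems. All of these results for non-compact groups rely on invariant manifolds or on contracting inverse branches.

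For $G=\mathbb{R}$, Morris \cite{Mo25} showed that no geometry is needed. Suppose that the transfer operator acts on a dense Banach subspace $\mathfrak{X}$ of $L^1$, that $1$ is not in its essential spectrum, and that there is a unique invariant density $\chi$. His theorem states that if $f=h\circ T-h$ belongs to $\mathfrak{X}$ and is a bounded multiplier of $\mathfrak{X}$, then $h\chi\in\mathfrak{X}$. Real-valued random and sequential versions were obtained by Backes, Dragi\v{c}evi\'c and Hafouta \cite{BaDrHa25}. Morris asked for an extension to invertible maps and anisotropic Banach spaces.

In this note we first replace $\mathbb{R}$ by an arbitrary Lie group, and then answer that question. Manifolds and Lie groups are second countable but need not be connected. Given a space $\mathfrak{X}$ of functions on $X$, we say that a measurable map $B$ from $X$ to a manifold $Y$ is \emph{of class $\mathfrak{X}$} if $\Phi\circ B\in\mathfrak{X}$ for every $\Phi\in C^\infty(Y)$. Our main result is the following.

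\begin{theorem}\label{th:main}
Let $T$ be a nonsingular transformation of a probability space $(X,\mathcal{F},\mu)$, with transfer operator $\mathscr{L}\colon L^1(\mu)\to L^1(\mu)$. Let $(\mathfrak{X},\|\cdot\|)$ be a complex Banach space of equivalence classes of measurable functions, and suppose that:
\begin{enumerate}[O1.]
\item\label{it:embed}
$\mathfrak{X}$ embeds continuously in $L^\infty(\mu)$, is dense in $L^1(\mu)$, contains the constants and is closed under complex conjugation.
\item\label{it:tame}
$\mathfrak{X}$ is closed under multiplication, and there is a constant $C_0\geq1$ such that
\[\|\phi\psi\|\leq C_0\left(\|\phi\|\,\|\psi\|_\infty+\|\phi\|_\infty\|\psi\|\right)\qquad\text{for all }\phi,\psi\in\mathfrak{X}.\]
\item\label{it:inv}
If $\phi\in\mathfrak{X}$ then $\phi\circ T\in\mathfrak{X}$ and $\mathscr{L}\phi\in\mathfrak{X}$.
\item\label{it:gap}
The essential spectral radius of $\mathscr{L}$ on $\mathfrak{X}$ is less than $1$.
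\end{enumerate}
Then $\chi:=\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\mathscr{L}^k1$ exists in $\mathfrak{X}$ and is the density of an invariant probability measure $\nu$. Let a Lie group $G$ act smoothly and properly on a manifold $Y$, and suppose that:
\begin{enumerate}[F1.]
\item\label{it:class}
$A\colon X\to G$ is of class $\mathfrak{X}$.
\item\label{it:cocycle}
$h\colon X\to Y$ is measurable and $h(Tx)=A(x)h(x)$ for $\nu$-a.e.\ $x$.
\end{enumerate}
Then the following hold.
\begin{enumerate}[(i)]
\item
For every $\Phi\in C^\infty(Y)$ and $c>0$, the function $\Phi\circ h$ agrees a.e.\ on $\{\chi\geq c\}$ with an element of $\mathfrak{X}$. In particular, if $\essinf\chi>0$ then $h$ is of class $\mathfrak{X}$.
\item
Let $\varrho\colon G\to GL_d(\mathbb{C})$ be a smooth representation, and let $\Phi\colon Y\to\mathbb{C}^d$ be smooth with $\Phi(gy)=\varrho(g)\Phi(y)$. Then $\chi^p\cdot(\Phi\circ h)\in\mathfrak{X}^d$ for every sufficiently large integer $p$.
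\end{enumerate}
\end{theorem}

The case $Y=G$ is the coboundary equation. For $G=GL_d(\mathbb{C})$ the theorem says that if $A$ and $A^{-1}$ have entries in $\mathfrak{X}$, then so do $\chi^ph$ and $\chi^ph^{-1}$ for some $p$. For a compact subgroup $K$, the case $Y=G/K$ covers measurable invariant inner products and conformal structures. The action of $G\times K$ on $G$ covers measurable conjugacies between $A$ and a $K$-valued cocycle of class $\mathfrak{X}$.

We show in \S\ref{ss:sharp} that properness cannot be dropped, that the restriction to $\{\chi\geq c\}$ is necessary, and that $p$ cannot be chosen independently of $A$. In particular the conclusion $h\chi\in\mathfrak{X}$ of \cite{Mo25} is false for matrix cocycles, even when $d=1$.

The proof in \cite{Mo25} perturbs $\mathscr{L}$ by $e^{itf}$ with $t$ small. This is not available for a non-commutative cocycle, which cannot be scaled towards the identity. Nor is the twisted transfer operator known to be quasi-compact before $h$ is known to be bounded. Instead we divide time into geometrically growing blocks and discard those backward orbits along which the cocycle is large on some block. We then show that the resulting non-stationary product of transfer operators converges in $\mathfrak{X}$. The discarding step is modelled on the Pesin sets used in \cite{Bu18}. The loss of derivatives in the group variable is absorbed by an infinite convolution, a device familiar from \cite{DiMa78}.

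Our second result allows $T$ to be invertible and the Banach space to consist of distributions.

\begin{theorem}\label{th:dist}
Let $T$ be an ergodic measure-preserving transformation of a probability space $(X,\mathcal{F},\nu)$, and let $f\colon X\to\mathbb{R}$ be bounded and measurable. Let $\mathscr{C}$ be a complex vector space of bounded measurable functions which contains the constants. Let $\mathfrak{B}$ be a Banach space of linear functionals on $\mathscr{C}$ on which every evaluation $u\mapsto\langle u,\psi\rangle$ is continuous. Suppose that:
\begin{enumerate}[D1.]
\item
Integration against $\nu$ defines an element of $\mathfrak{B}$.
\item\label{it:dual}
The maps $\psi\mapsto\psi\circ T$ and $\psi\mapsto f\psi$ preserve $\mathscr{C}$, and their duals define bounded operators $\mathscr{L}$ and $\mathscr{M}$ on $\mathfrak{B}$.
\item\label{it:isol}
The point $1$ is isolated in the spectrum of $\mathscr{L}$, and its Riesz projection has finite rank.
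\item\label{it:ray}
Either the spectrum of $\mathscr{L}$ does not meet $(1,\infty)$, or every element of $\mathfrak{B}$ is given by a finite complex measure.
\end{enumerate}
If $f=h\circ T-h$ $\nu$-a.e.\ for a measurable $h\colon X\to\mathbb{R}$, then $e^{\varepsilon|h|}\in L^1(\nu)$ for some $\varepsilon>0$, and $h^k\nu\in\mathfrak{B}$ for every integer $k\geq1$.
\end{theorem}

Given the elementary fact that $\chi\in\mathfrak{X}$, the theorem of \cite{Mo25} is contained in Theorem \ref{th:dist}. One takes $\mathfrak{B}=\{\phi\mu\colon\phi\in\mathfrak{X}\}$ and lets $\mathscr{C}$ consist of all bounded measurable functions, noting that a bounded multiplier of $\mathfrak{X}$ is essentially bounded.

Theorem \ref{th:main} asks more of $\mathfrak{X}$ than \cite{Mo25} does. Its hypotheses hold for the bounded-variation and Sobolev spaces used there, but not for the space of holomorphic functions. We do not know whether O\ref{it:tame} can be weakened to the Banach algebra property, and we do not obtain a non-commutative version of Theorem \ref{th:dist}. The two theorems are proved in \S\ref{se:main} and \S\ref{se:dist}, and examples follow in \S\ref{se:ex}.

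\section{Proof of Theorem \ref{th:main}}\label{se:main}

Throughout, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ refer to $\mu$, and $C$ denotes a constant which may change from line to line. We fix a smooth function $\vartheta\colon\mathbb{R}\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. We write $A_n:=(A\circ T^{n-1})\cdots(A\circ T)A$, so that $h\circ T^n=A_nh$ $\nu$-a.e.

\subsection{Fundamentals: the operator $\mathscr{L}$ and the algebra $\mathfrak{X}$}
By the closed graph theorem $\mathscr{L}$, composition with $T$ and complex conjugation are bounded on $\mathfrak{X}$. Since $\mathscr{L}$ is a contraction of $L^1(\mu)$, on $\mathfrak{X}$ it has no eigenvalue of modulus greater than $1$ and no nontrivial Jordan block on the unit circle. By O\ref{it:gap} there are therefore $\theta\in(0,1)$ and finitely many unimodular eigenvalues $\lambda$, with finite-rank eigenprojections $\Pi_\lambda$, such that
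\[\Big\|\mathscr{L}^n-\sum_\lambda\lambda^n\Pi_\lambda\Big\|\leq C\theta^n.\]
In particular $\chi$ exists in $\mathfrak{X}$ and is an invariant probability density.

Since $\Pi_\lambda=\lim_n\frac1n\sum_{k<n}\lambda^{-k}\mathscr{L}^k$ we have $\|\Pi_\lambda\phi\|_1\leq\|\phi\|_1$. As the rank is finite, this gives $\|\Pi_\lambda\phi\|\leq C\|\phi\|_1$. If $\varphi$ lies in the range of $\Pi_\lambda$ then $|\varphi|\leq\|\varphi\|_\infty\mathscr{L}^k1$ for all $k$, and averaging gives $|\varphi|\leq\|\varphi\|_\infty\chi$. Hence there is a constant $C_1$ such that for all $\phi\in\mathfrak{X}$ and $n\geq0$
\begin{equation}\label{eq:ly}
\|\mathscr{L}^n\phi\|\leq C_1\left(\theta^n\|\phi\|+\|\phi\|_1\right),\qquad|\mathscr{L}^n\phi|\leq C_1\left(\theta^n\|\phi\|+\|\phi\|_1\chi\right).
\end{equation}
The Cauchy--Schwarz inequality gives $(\mathscr{L}^n|\phi|)^2\leq(\mathscr{L}^n1)(\mathscr{L}^n|\phi|^2)$, so by O\ref{it:tame} we also have
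\begin{equation}\label{eq:cs}
\big\|\mathscr{L}^n|\phi|\big\|_\infty^2\leq C\|\phi\|_\infty\left(\theta^n\|\phi\|+\|\phi\|_1\right).
\end{equation}

The next lemma is a quantitative form of the smooth functional calculus in differential subalgebras \cite{BlCu91,KiSh94}. It is important for us that the bound is linear in the norms $\|\phi_j\|$.

\begin{lemma}\label{le:chain}
For each $D\geq1$ there is an integer $r$ with the following property. If $F\in C^\infty(\mathbb{R}^D)$ and $\phi_1,\ldots,\phi_D\in\mathfrak{X}$ are real with $\|\phi_j\|_\infty\leq R$, then $F(\phi_1,\ldots,\phi_D)\in\mathfrak{X}$ and
\[\|F(\phi_1,\ldots,\phi_D)\|\leq C_{D,R}\|F\|_{C^r([-R-1,R+1]^D)}\Big(1+\sum_j\|\phi_j\|\Big).\]
\end{lemma}
\begin{proof}
Let $\phi\in\mathfrak{X}$ be real with $\|\phi\|_\infty\leq R$. Induction using O\ref{it:tame} gives $\|\phi^n\|\leq C^n\|\phi\|$, and so $\|e^{it\phi}\|\leq C(1+\|\phi\|)$ for $|t|\leq1$. We also have $\|e^{2it\phi}\|\leq2C_0\|e^{it\phi}\|$. Thus $\|e^{it\phi}\|\leq C(1+|t|)^q(1+\|\phi\|)$ for all real $t$, where $q:=\log_2(2C_0)$. Applying O\ref{it:tame} to a product of $D$ unimodular functions yields
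\[\big\|e^{i\sum_j\xi_j\phi_j}\big\|\leq C(1+|\xi|)^q\Big(1+\sum_j\|\phi_j\|\Big)\qquad(\xi\in\mathbb{R}^D).\]
Now cut $F$ off outside $[-R,R]^D$ and expand it in a Fourier series. Any $r>q+D$ suffices.
\end{proof}

It follows that a map into a manifold is of class $\mathfrak{X}$ exactly when its coordinates under a proper Euclidean embedding belong to $\mathfrak{X}$. Such a map $B$ takes values a.e.\ in a compact set, and $\Phi\mapsto\Phi\circ B$ is continuous from $C^\infty$ to $\mathfrak{X}$. A pair of maps of class $\mathfrak{X}$ is again of class $\mathfrak{X}$, so every $A_n$ is of class $\mathfrak{X}$.

\subsection{Two estimates on the cocycle}
Choose a compact symmetric neighbourhood $S$ of the identity $e$ such that $A\in S$ a.e. Replacing $G$ by the open subgroup generated by $S$, we assume that $G=\bigcup_nS^n$. Put $|g|:=\min\{n\geq0\colon g\in S^n\}$, a function which is bounded on compact sets. Integrals over $G$ are taken with respect to left Haar measure. Since finitely many left translates of $S$ cover $S^2$, we have $\vol(S^n)\leq C^n$ for $n\geq1$.

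Fix a basis of left-invariant vector fields on $G$. Let $\|\Phi\|_{C^r}$ be the largest supremum norm of a derivative of $\Phi$ of order at most $r$ along these fields. This norm is preserved by left translations. Right translation by $g$ multiplies it by at most $C^{|g|}$, because $\|\mathrm{Ad}(g^{-1})\|\leq C^{|g|}$.

\begin{lemma}\label{le:growth}
There exist $r$ and $L\geq1$ such that $\|\Phi\circ A_n\|\leq L^n\|\Phi\|_{C^r}$ for all $n\geq1$ and $\Phi\in C_c^\infty(G)$.
\end{lemma}
\begin{proof}
Choose a chart $z\colon V\to\mathbb{R}^{\dim G}$ around $e$, and a symmetric open neighbourhood $W\subseteq S$ of $e$ with compact closure in $V$. Let $b\in C_c^\infty(V)$ be real and equal to $1$ on $W$, and put $\kappa:=(b,bz)$, extended by zero to $G$. Every $\Phi\in C_c^\infty(W)$ is equal to $F\circ\kappa$, where
\[F(s,v):=\vartheta(4s)\,(\Phi\circ z^{-1})(v/s).\]
On bounded sets the $C^r$ norm of $F$ is at most $C\|\Phi\|_{C^r}$. In the same way every element of $C_c^\infty(W\times W)$ is a smooth function of $(\kappa,\kappa)$.

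The map $(g,a)\mapsto\kappa(ga)$ has compact support in $G\times S$. A partition of unity therefore gives finitely many smooth maps $F_i$ and elements $g_i,g_i'\in G$ such that
\[\kappa(ga)=\sum_iF_i\big(\kappa(g_ig),\kappa(g_i'a)\big)\qquad(g\in G,\ a\in S).\]
Let $M_n:=1+\sup_{g\in G}\|\kappa(gA_n)\|$, where $A_0:=e$. Since $A_{n+1}=(A_n\circ T)A$, Lemma \ref{le:chain} and the boundedness of composition with $T$ give $M_{n+1}\leq CM_n$. Hence $M_n\leq C^{n+1}$.

Let $\gamma\in C_c^\infty(W)$ be a probability density. For $\Phi\in C_c^\infty(G)$ put $\Phi_g(u):=\Phi(gu)\gamma(u^{-1})$, so that $\Phi_g\in C_c^\infty(W)$ and $\|\Phi_g\|_{C^r}\leq C\|\Phi\|_{C^r}$. For $a\in S^n$ we have $\Phi(a)=\int_{S^{n+1}}\Phi_g(g^{-1}a)\,dg$. By Lemma \ref{le:chain} we conclude that $\|\Phi\circ A_n\|\leq C\vol(S^{n+1})M_n\|\Phi\|_{C^r}$ for a suitable $r$.
\end{proof}

Fix $\delta>0$ such that $L^\delta\leq\theta^{-1/4}$, and define
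\[t_0:=0,\qquad N_k:=1+\lfloor\delta t_k\rfloor,\qquad t_{k+1}:=t_k+N_k.\]
Then $L^{N_k}\leq L\theta^{-t_k/4}$, and $t_{k+1}/t_k\to1+\delta$. In particular $k=o(t_k)$, and the partial sums of a sequence which is $o(t_k)$ are again $o(t_k)$. We also fix $\eta:=1/(8C_1)$, with $C_1\geq1$ as in \eqref{eq:ly}.

\begin{lemma}\label{le:pesin}
There are integers $\ell_k\geq0$ with $\ell_k=o(t_k)$ such that for every $n\geq1$
\[\nu\left(\left\{x\colon|A_{N_k}(T^{t_n-t_{k+1}}x)|\leq\ell_k\text{ for all }0\leq k<n\right\}\right)\geq1-\eta.\]
\end{lemma}
\begin{proof}
Under $\nu$ the sequence $(A\circ T^j)_{j\geq0}$ is stationary, so it extends in law to a stationary $S$-valued sequence $(a_j)_{j\in\mathbb{Z}}$. The product $g_n:=a_{-1}\cdots a_{-n}$ has the same law as $A_n$.

If $h(x)$ and $h(T^nx)$ lie in a compact set $K$, then $A_n(x)$ lies in $\{g\colon gK\cap K\neq\emptyset\}$, which is compact by properness. Hence the sequence $|g_n|$ is bounded in probability. By the subadditive ergodic theorem $|g_n|/n$ converges almost surely, and the limit must be $0$.

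It follows that $b_k:=g_{t_k}^{-1}g_{t_{k+1}}$ satisfies $|b_k|=o(t_k)$ almost surely. By Egorov's theorem this holds uniformly on an event of probability at least $1-\eta$. Let $\ell_k\leq N_k$ be the maximum of $|b_k|$ on that event. The lemma follows because $(b_k)_{k<n}$ has the same law as $(A_{N_k}\circ T^{t_n-t_{k+1}})_{k<n}$.
\end{proof}

\subsection{The truncated operators}\label{ss:trunc}
With $\gamma$ as above, define $\zeta_k(a):=\int_{S^{\ell_k+1}}\gamma(a^{-1}g)\,dg$. Then $0\leq\zeta_k\leq1$, and $\zeta_k$ equals $1$ on $S^{\ell_k}$ and vanishes outside $S^{\ell_k+2}$. Moreover $\sup_k\|\zeta_k\|_{C^r}<\infty$. For $0\leq k\leq n$ define $\Psi_k^n$ by
\[\Psi_n^n:=\chi,\qquad\Psi_k^n:=\mathscr{L}^{N_k}\big(\zeta_k(A_{N_k})\Psi_{k+1}^n\big).\]
We have $0\leq\Psi_k^{n+1}\leq\Psi_k^n\leq\chi$, so $\Psi_k^n$ converges in $L^1(\mu)$ as $n\to\infty$. Let $\Psi:=\lim_n\Psi_0^n$. Since
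\[\int\Psi_0^n\,d\mu=\int\prod_{k<n}\zeta_k(A_{N_k}\circ T^{t_n-t_{k+1}})\,d\nu,\]
Lemma \ref{le:pesin} gives
\begin{equation}\label{eq:psi}
0\leq\Psi\leq\chi,\qquad\|\chi-\Psi\|_1\leq\eta.
\end{equation}

Give $G$ a left-invariant Riemannian metric, and let $\sigma>0$ be so small that the ball of radius $2\sigma$ about $e$ lies in $S$. Choose smooth probability densities $\gamma_k$ on $G$, supported in the ball of radius $2^{-k}\sigma$ about $e$, with $\|\gamma_k\|_{C^r}\leq C^{k+1}$. Let $\Phi$ be either a real element of $C_c^\infty(Y)$ or the constant $1$. Define
\[\Phi_n^n:=\Phi,\qquad\Phi_k^n(y):=\int_G\gamma_k(b)\Phi_{k+1}^n(b^{-1}y)\,db.\]
Thus $\Phi_k^n(y)$ is the expectation of $\Phi(b^{-1}y)$, where $b$ is a product of independent random elements with densities $\gamma_k,\ldots,\gamma_{n-1}$. The corresponding infinite product converges and lies within $2\sigma$ of $e$. Hence $\Phi_k^n$ converges uniformly as $n\to\infty$. If $\Phi$ has compact support, then $\Phi^\sigma:=\lim_n\Phi_0^n$ belongs to $C_c^\infty(Y)$ and tends to $\Phi$ in $C^1$ as $\sigma\to0$.

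Our aim in this subsection and the next is to prove that
\begin{equation}\label{eq:aim}
\Psi\cdot(\Phi^\sigma\circ h)\in\mathfrak{X}.
\end{equation}
Until this is done, constants may depend on $\sigma$ and $\Phi$.

Let $R_0:=0$, $R_{k+1}:=R_k+\ell_k+3$ and $\Gamma_k:=S^{R_k}$. Then $R_{k+1}=o(t_k)$ and $\Gamma_0=\{e\}$. For $w,w'\in G$ put
\[\alpha_k(w,w'):=\zeta_k(A_{N_k})\,\gamma_k(w^{-1}A_{N_k}w')\in\mathfrak{X}.\]
This depends continuously on $(w,w')$, and it vanishes if $w\in\Gamma_k$ and $w'\notin\Gamma_{k+1}$. For a continuous map $u\colon\Gamma_{k+1}\to L^\infty(\mu)$ define a continuous map $\mathscr{K}_ku\colon\Gamma_k\to L^\infty(\mu)$ by
\[(\mathscr{K}_ku)(w):=\int_{\Gamma_{k+1}}\mathscr{L}^{N_k}\big(\alpha_k(w,w')u(w')\big)\,dw'.\]
If $u$ is continuous into $\mathfrak{X}$ then so is $\mathscr{K}_ku$. Since $\alpha_k\geq0$ and $\int\alpha_k(w,w')\,dw'\leq1$, for every $\psi\in L^\infty(\mu)$ we have
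\begin{equation}\label{eq:dom}
|u(w')|\leq\psi\text{ for all }w'\in\Gamma_{k+1}\quad\Longrightarrow\quad|\mathscr{K}_ku(w)|\leq\mathscr{L}^{N_k}\psi\text{ for all }w\in\Gamma_k.
\end{equation}

Define $v_k^n(w):=\Psi_k^n\cdot\Phi_k^n(w^{-1}h)$, which is a continuous function of $w$ with values in $L^\infty(\mu)$. The substitution $b=w^{-1}A_{N_k}(x)w'$, together with F\ref{it:cocycle}, shows that for $\nu$-a.e.\ $x$
\[\int_G\gamma_k(w^{-1}A_{N_k}(x)w')\,\Phi_{k+1}^n\big((w')^{-1}h(x)\big)\,dw'=\Phi_k^n\big(w^{-1}h(T^{N_k}x)\big).\]
Since $\Psi_{k+1}^n\leq\chi$, it follows that $v_k^n=\mathscr{K}_kv_{k+1}^n$.

We next approximate $v_n^n(w)=\chi\,\Phi(w^{-1}h)$ by elements of $\mathfrak{X}$. We claim that there are continuous maps $u^n\colon G\to\mathfrak{X}$ and functions $\varepsilon_n\in L^\infty(\mu)$ with $\|\varepsilon_n\|_1\to0$ such that for all $w\in G$ and $n\geq1$
\begin{equation}\label{eq:init}
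\|u^n(w)\|\leq Cn,\qquad|u^n(w)|\leq\|\Phi\|_\infty\chi,\qquad|u^n(w)-\chi\,\Phi(w^{-1}h)|\leq\varepsilon_n.
\end{equation}
If $\Phi=1$ we take $u^n=\chi$.

Otherwise, properness implies that the functions $y\mapsto\Phi(w^{-1}y)$, for $w\in G$, are equicontinuous. Given $\varepsilon>0$ we may therefore choose finitely many disjoint Borel sets $Y_i\subseteq Y$ and points $y_i\in Y_i$ such that
\[\mu\Big(h\notin\bigcup_iY_i\Big)<\varepsilon,\qquad|\Phi(w^{-1}y)-\Phi(w^{-1}y_i)|\leq\varepsilon\quad(y\in Y_i,\ w\in G).\]
By O\ref{it:embed} and Lemma \ref{le:chain}, the indicator of $h^{-1}Y_i$ can be approximated in $L^1(\mu)$ by functions $\psi_i\in\mathfrak{X}$ with $0\leq\psi_i\leq1$. The functions $\phi_i:=\psi_i\prod_{j<i}(1-\psi_j)$ approximate the same indicators, are nonnegative, and have sum at most $1$.

The map $w\mapsto\chi\sum_i\Phi(w^{-1}y_i)\phi_i$ is then bounded and continuous into $\mathfrak{X}$. It satisfies the last two inequalities in \eqref{eq:init}, with an error whose $L^1$ norm is as small as we please. We obtain the first inequality as well by repeating each approximation sufficiently many times. This proves the claim.

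Set $u_n^n:=u^n|_{\Gamma_n}$ and $u_k^n:=\mathscr{K}_ku_{k+1}^n$ for $k<n$. By \eqref{eq:dom},
\begin{equation}\label{eq:weak}
|u_k^n(w)|\leq\|\Phi\|_\infty\chi,\qquad\|u_k^n(w)-v_k^n(w)\|_1\leq\|\varepsilon_n\|_1.
\end{equation}
Hence for each $k$ the sequence $u_k^n(w)$ converges in $L^1(\mu)$ as $n\to\infty$, uniformly in $w\in\Gamma_k$. The limit of $u_0^n(e)$ is $\Psi\cdot(\Phi^\sigma\circ h)$. To prove \eqref{eq:aim} it remains to show that $u_0^n(e)$ is a Cauchy sequence in $\mathfrak{X}$.

\subsection{Convergence in $\mathfrak{X}$}
For a map $u$ on $\Gamma_k$ write
\[\|u\|_{(k)}:=\sup_{w\in\Gamma_k}\|u(w)\|,\qquad[u]_{(k)}:=\sup_{w\in\Gamma_k}\|u(w)\|_\infty.\]
For $w'\in\Gamma_{k+1}$ the function $a\mapsto\zeta_k(a)\gamma_k(w^{-1}aw')$ has $C^r$ norm at most $C^{k+1+R_{k+1}}$. Also $\vol(\Gamma_{k+1})\leq C^{R_{k+1}}$. Combining Lemma \ref{le:growth}, O\ref{it:tame} and \eqref{eq:ly}, we find numbers $s_k\geq1$ with $\log s_k=o(t_k)$ such that
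\begin{equation}\label{eq:step}
\|\mathscr{K}_ku\|_{(k)}\leq s_k\left(\theta^{N_k}\|u\|_{(k+1)}+L^{N_k}[u]_{(k+1)}\right).
\end{equation}
We may also assume that $s_k\geq\|\gamma_k\|_\infty\vol(\Gamma_{k+1})$.

We have $s_0\cdots s_j\leq C\theta^{-t_j/4}$ and $L^{N_j}\leq L\theta^{-t_j/4}$. Iterating \eqref{eq:step} therefore shows that whenever $u_j=\mathscr{K}_ju_{j+1}$ for $k\leq j<l$,
\begin{equation}\label{eq:iter}
\|u_k\|_{(k)}\leq C\theta^{-t_k}\Big(\theta^{3t_l/4}\|u_l\|_{(l)}+\sum_{j=k}^{l-1}\theta^{t_j/2}[u_{j+1}]_{(j+1)}\Big).
\end{equation}
Taking $l=n$ and using \eqref{eq:init} and \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:bound}
\|u_k^n\|_{(k)}\leq C\theta^{-t_k/2}\qquad\text{for all }n\geq k.
\end{equation}

Write $\Delta_k:=u_k^n-u_k^{n'}$, and understand every upper limit below as $n,n'\to\infty$. Let $k<l$. By the definition of $\mathscr{K}_{l-1}$, followed by repeated use of \eqref{eq:dom},
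\[|\Delta_k(w)|\leq\|\gamma_{l-1}\|_\infty\int_{\Gamma_l}\mathscr{L}^{t_l-t_k}|\Delta_l(w')|\,dw'\qquad(w\in\Gamma_k).\]
The functions $\Delta_l(w')$ are uniformly bounded and tend to $0$ in $L^1(\mu)$ uniformly in $w'$. Thus \eqref{eq:cs} and \eqref{eq:bound} give
\[\limsup\,[\Delta_k]_{(k)}\leq Cs_{l-1}\left(\theta^{t_l-t_k}\theta^{-t_l/2}\right)^{1/2}.\]
Letting $l\to\infty$ shows that $[\Delta_k]_{(k)}\to0$ for every $k$.

We now apply \eqref{eq:iter} to the maps $\Delta_j$, with $k=0$. By \eqref{eq:bound} this gives
\[\limsup\|\Delta_0\|_{(0)}\leq C\theta^{3t_l/4}\theta^{-t_l/2}=C\theta^{t_l/4}\]
for every $l$. Hence $u_0^n(e)$ is a Cauchy sequence in $\mathfrak{X}$, and \eqref{eq:aim} is proved.

\subsection{Completion of the proof}
Taking $\Phi=1$ in \eqref{eq:aim} shows that $\Psi\in\mathfrak{X}$. Let $\mathscr{D}$ be the set of real $\Phi\in C_c^\infty(Y)$ such that $\Psi\cdot(\Phi\circ h)\in\mathfrak{X}$. Since $\Psi$ does not depend on $\sigma$, \eqref{eq:aim} shows that every real element of $C_c^\infty(Y)$ is a $C^1$ limit of elements of $\mathscr{D}$.

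Choose a compact set $K\subseteq Y$ with $\nu(h\in K)\geq1-\eta$, and choose $\Xi\in\mathscr{D}$ with $\Xi\geq2$ on $K$. Embeddings of a compact set are stable under $C^1$ perturbation. So there is a map $\iota\colon Y\to\mathbb{R}^D$ with coordinates in $\mathscr{D}$ which embeds a neighbourhood of $\supp\Xi$. By Lemma \ref{le:chain} there is a real $\omega\in\mathfrak{X}$ which equals $1/\Psi$ on $\{\Psi\geq\eta\}$. Define
\[\xi:=\omega\Psi\cdot(\Xi\circ h)\in\mathfrak{X},\qquad\phi:=\omega\Psi\cdot(\iota\circ h)\in\mathfrak{X}^D,\qquad\hat\Psi:=\Psi\,\vartheta(\Psi/\eta)\,\vartheta(\xi)\in\mathfrak{X}.\]
We have $0\leq\hat\Psi\leq\Psi$, and $\hat\Psi=\Psi$ wherever $\Psi\geq2\eta$ and $h\in K$. By \eqref{eq:psi} it follows that $\|\chi-\hat\Psi\|_1\leq4\eta$.

Wherever $\hat\Psi\neq0$ we have $h\in\supp\Xi$ and $\phi=\iota\circ h$. Given $\Phi\in C^\infty(Y)$, choose $F\in C^\infty(G\times\mathbb{R}^D)$ such that $\Phi(gy)=F(g,\iota(y))$ for all $g\in G$ and $y\in\supp\Xi$. Then for every $m\geq0$
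\[\hat\Psi\cdot(\Phi\circ h\circ T^m)=\hat\Psi\cdot\Phi(A_mh)=\hat\Psi\cdot F(A_m,\phi)\in\mathfrak{X}.\]
Put $\chi_m:=\mathscr{L}^m\hat\Psi$. Applying $\mathscr{L}^m$ to the last identity gives
\begin{equation}\label{eq:spread}
\chi_m\cdot(\Phi\circ h)\in\mathfrak{X}.
\end{equation}
(If $\Phi$ is unbounded, one first restricts to the sets $\{|\Phi\circ h|\leq M\}$.) On the other hand, \eqref{eq:ly} applied to $\chi-\hat\Psi$, together with the choice of $\eta$, gives
\begin{equation}\label{eq:lower}
\chi_m\geq\tfrac12\chi-C\theta^m.
\end{equation}
Given $c>0$, choose $m$ so that $\chi_m\geq c/4$ on $\{\chi\geq c\}$. By Lemma \ref{le:chain} some element of $\mathfrak{X}$ equals $1/\chi_m$ on this set, and (i) follows from \eqref{eq:spread}.

Now let $\Phi$ be as in (ii). Then $\chi_m\cdot(\Phi\circ h)$ is the image of $\hat\Psi\cdot(\Phi\circ h)$ under the $m$th power of the bounded operator $v\mapsto\mathscr{L}(\varrho(A)v)$ on $\mathfrak{X}^d$. Its norm is therefore at most $C^{m+1}$.

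Choose a real $\tau\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb{Z}}\tau(2^js)=1$ for all $s>0$. Then pointwise
\[\chi^p\cdot(\Phi\circ h)=\sum_{j\in\mathbb{Z}}\chi^p\,\tau(2^j\chi)\,(\Phi\circ h).\]
Only finitely many terms with $j\leq0$ are nonzero, and these belong to $\mathfrak{X}^d$ by (i). For $j\geq1$, \eqref{eq:lower} provides $m\leq Cj$ such that $\chi_m\geq2^{-j-3}$ wherever $\chi\geq2^{-j-1}$. The $j$th term is then equal to
\[2^{-(p-1)j}F_p(2^j\chi,2^j\chi_m)\cdot\chi_m\cdot(\Phi\circ h),\qquad F_p(s,t):=s^p\tau(s)\vartheta(16t)/t.\]
Each derivative of $F_p$ is bounded, and the sequence $\chi_m$ is bounded in $\mathfrak{X}$. By Lemma \ref{le:chain} the $j$th term has norm at most $C_p2^{-pj}C^j$, where $C$ does not depend on $p$. The series thus converges in $\mathfrak{X}^d$ for all large $p$. This proves (ii). \qed

\section{Proof of Theorem \ref{th:dist}}\label{se:dist}

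We use the perturbed operators of \cite{Mo25}, namely $\mathscr{L}_t:=\mathscr{L}e^{it\mathscr{M}}$ for $t\in\mathbb{C}$. The argument there integrates $e^{-ith}$ against arbitrary elements of the Banach space, which is meaningless for distributions. We work instead with a residue of the resolvent.

\subsection{The residue for real $t$}
Put $S_nf:=\sum_{k<n}f\circ T^k$. If $u\in\mathfrak{B}$ is given by a finite measure, then expanding the exponentials and using D\ref{it:dual} gives
\begin{equation}\label{eq:corr}
\langle\mathscr{L}_t^nu,\psi\rangle=\int e^{itS_nf}(\psi\circ T^n)\,du\qquad(\psi\in\mathscr{C}).
\end{equation}
Let $\Omega$ be a closed disc centred at $1$ which contains no other point of the spectrum of $\mathscr{L}$. For small $t$ the spectrum of $\mathscr{L}_t$ avoids $\partial\Omega$. The associated Riesz projection $\mathscr{P}_t$ is holomorphic in $t$ and, by D\ref{it:isol}, has constant finite rank \cite[\S VII.1]{Ka95}.

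We claim that for small real $t$ and every $z>1$ in the resolvent set of $\mathscr{L}_t$,
\begin{equation}\label{eq:abel}
\big\langle(z-\mathscr{L}_t)^{-1}\nu,\psi\big\rangle=\sum_{n=0}^\infty z^{-n-1}\int(e^{ith}\psi)\circ T^n\cdot e^{-ith}\,d\nu.
\end{equation}
For large $z$ this follows from \eqref{eq:corr} and the Neumann series, and the right side is holomorphic in $\{|z|>1\}$. Under the first alternative of D\ref{it:ray}, the left side is meromorphic in a neighbourhood of $[1,\infty)$ for small $t$, so the claim follows by analytic continuation. Under the second alternative, put $u:=(z-\mathscr{L}_t)^{-1}\nu$. Then $u=\sum_{k<n}z^{-k-1}\mathscr{L}_t^k\nu+z^{-n}\mathscr{L}_t^nu$, and $\langle\mathscr{L}_t^nu,\psi\rangle$ is bounded in $n$ by \eqref{eq:corr}. The claim follows on letting $n\to\infty$.

Write $c(t):=\int e^{ith}\,d\nu$. By \eqref{eq:abel} and the mean ergodic theorem, for small real $t$ and all $\psi\in\mathscr{C}$,
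\begin{equation}\label{eq:res}
\lim_{z\downarrow1}\,(z-1)\big\langle(z-\mathscr{L}_t)^{-1}\nu,\psi\big\rangle=c(-t)\int e^{ith}\psi\,d\nu.
\end{equation}

\subsection{Holomorphy of the residue and completion of the proof}
Let $d(t,z)$ be the determinant of $z-\mathscr{L}_t$ on the range of $\mathscr{P}_t$. This function is holomorphic near $(0,1)$. By Cramer's rule $d(t,z)(z-\mathscr{L}_t)^{-1}\nu$ extends to a holomorphic $\mathfrak{B}$-valued function near $(0,1)$, which we write as $\sum_{j\geq0}u_j(t)(z-1)^j$. Also write $d(t,z)=(z-1)^qd_0(t,z)$, where $d_0(t,1)$ is not identically zero.

Let $t\neq0$ be small and real, so that $d_0(t,1)\neq0$. The limit \eqref{eq:res} is finite for every $\psi$, so $u_j(t)=0$ for $j<q-1$. Setting $u_{-1}:=0$, we see that the meromorphic $\mathfrak{B}$-valued function $u(t):=u_{q-1}(t)/d_0(t,1)$ satisfies
\begin{equation}\label{eq:u}
\langle u(t),\psi\rangle=c(-t)\int e^{ith}\psi\,d\nu
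\end{equation}
for all such $t$. The right side is bounded as $t\to0$. Hence every coefficient in the principal part of $u$ at $0$ annihilates $\mathscr{C}$, and is therefore zero. So $u$ is holomorphic at $0$, and by continuity \eqref{eq:u} also holds at $t=0$.

Taking $\psi=1$, we see that $|c(t)|^2$ agrees near $0$ with a holomorphic function. It is the characteristic function of $h(x)-h(y)$ under $\nu\times\nu$. A random variable whose characteristic function is analytic at $0$ has a finite exponential moment \cite[\S7.1]{Lu70}. By Fubini's theorem it follows that $e^{\varepsilon|h|}\in L^1(\nu)$ for some $\varepsilon>0$.

Consequently both sides of \eqref{eq:u} are holomorphic near $0$. Thus $e^{ith}\nu=u(t)/c(-t)$ is a holomorphic $\mathfrak{B}$-valued function of small complex $t$. Its $k$th derivative at $0$ is $i^kh^k\nu$, which therefore belongs to $\mathfrak{B}$. \qed

\section{Examples}\label{se:ex}

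\subsection{Piecewise expanding maps and bounded-variation cocycles}
Call $T\colon[0,1]\to[0,1]$ \emph{piecewise expanding} if there is a finite partition into intervals, on the closure of each of which $T$ extends to a $C^2$ map with $|T'|>1$. Let $\mu$ be Lebesgue measure. The following result extends the theorem of \cite{Mo25} on real cocycles over $\beta$-transformations. In contrast to \cite{BrHoNi05,NiSc03}, it imposes no condition on the growth of the cocycle.

\begin{theorem}\label{th:bv}
Let $T$ be piecewise expanding, and let $A\colon[0,1]\to GL_d(\mathbb{C})$ be such that $A$ and $A^{-1}$ have entries of bounded variation. Suppose that $h\colon[0,1]\to GL_d(\mathbb{C})$ is measurable and $h\circ T=Ah$ a.e. Then the entries of $h$ and $h^{-1}$ agree a.e.\ on $\{\chi>0\}$ with functions of bounded variation. If $Tx=\beta x\bmod1$ with $\beta>1$, this holds a.e.\ on $[0,1]$.
\end{theorem}
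\begin{proof}
Let $\mathfrak{X}$ consist of those elements of $L^\infty(\mu)$ which have a representative of bounded variation. As norm we take $\|\phi\|_\infty$ plus the least variation of a representative. Properties O\ref{it:embed} and O\ref{it:tame} are elementary. Composition with $T$ preserves $\mathfrak{X}$ because $T$ has finitely many monotone branches. The operator $\mathscr{L}$ acts on $\mathfrak{X}$ with essential spectral radius less than $1$ by \cite[\S3.2]{Ba00}.

The map $g\mapsto(g,g^{-1})$ is a proper embedding of $GL_d(\mathbb{C})$, so $A$ is of class $\mathfrak{X}$. The density $\chi$ is essentially bounded away from zero on its support \cite{Ko79}, and for the $\beta$-transformation $\chi\geq1-1/\beta$ \cite{Re57}. The result follows from Theorem \ref{th:main}(i).
\end{proof}

\subsection{Virtually expanding maps and Sobolev cocycles}
Let $T$ be a smooth self-covering of a closed connected Riemannian manifold $M$, with nowhere vanishing Jacobian $JT$. Let $\mu$ be normalised volume. Tsujii \cite{Ts23} calls $T$ \emph{$s$-virtually expanding} if for some $n\geq1$
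\[\sup_{x\in M}\ \sup_{0\neq\xi\in T_x^*M}\ \sum_{T^ny=x}\frac{1}{|JT^n(y)|}\left(\frac{|\xi|}{|(D_yT^n)^*\xi|}\right)^{2s}<1.\]
He proves that $\mathscr{L}$ then has essential spectral radius less than $1$ on the Sobolev space $H^s(M)$. Such maps need not have contracting inverse branches, so the geometric arguments mentioned in the introduction do not apply to them.

\begin{theorem}\label{th:ve}
Let $T$ be $s$-virtually expanding with $2s>\dim M$. Let a Lie group $G$ act smoothly and properly on $Y$, and let $A\colon M\to G$ be of class $H^s(M)$. Then every measurable $h\colon M\to Y$ with $h\circ T=Ah$ a.e.\ agrees a.e.\ on the open set $\{\chi>0\}$ with a continuous map which is locally of class $H^s$.
\end{theorem}
\begin{proof}
Take $\mathfrak{X}=H^s(M)$. This space embeds in $C(M)$, and O\ref{it:embed} follows. Property O\ref{it:tame} is the standard product estimate in $H^s\cap L^\infty$ \cite{KaPo88}. Property O\ref{it:inv} holds because $T$ is a smooth finite covering, and O\ref{it:gap} is Tsujii's theorem. Now apply Theorem \ref{th:main}(i) to the coordinates of a proper embedding of $Y$.
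\end{proof}

Unlike the real-valued application in \cite{Mo25}, this assumes neither uniqueness nor positivity of the invariant density. For example, the map $T(x,y)=(mx,y+m\cos2\pi x)$ of $\mathbb{R}^2/\mathbb{Z}^2$ is $s$-virtually expanding when $m$ is large in terms of $s$ \cite{Ts23}. It preserves Lebesgue measure, so $\chi=1$ and for $s>1$ the conclusion holds on the whole torus.

\subsection{Anisotropic spaces}
The following standard setting shows how the hypotheses of Theorem \ref{th:dist} are met. Let $T$ be a transitive $C^\infty$ Anosov diffeomorphism of a closed connected manifold $M$, with SRB measure $\nu$, and let $\mathscr{C}=C^\infty(M)$. Gou\"ezel and Liverani \cite{GoLi06} construct Banach spaces $\mathcal{B}^{p,q}$, for integers $p\geq1$ and reals $q>0$, which embed continuously and injectively in the distributions on $M$. These spaces contain $\nu$ and admit smooth functions as bounded multipliers. On each of them $\mathscr{L}$ has spectral radius $1$ and essential spectral radius less than $1$. Hence D1--D4 hold for every smooth real $f$, with the first alternative in D\ref{it:ray}. Every measurable real solution of $f=h\circ T-h$ therefore satisfies $h^k\nu\in\mathcal{B}^{p,q}$ for all $k$, $p$ and $q$.

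\subsection{Sharpness of Theorem \ref{th:main}}\label{ss:sharp}
We first show that the role of $\chi$ cannot be reduced. Let $X=\mathbb{N}_0\times\{-1,1\}^{\mathbb{N}_0}$ and
\[T(j,\omega):=\big(\max\{j+\omega_0,0\},(\omega_1,\omega_2,\ldots)\big).\]
Let $\mu$ be the product of the weights $2^{-j-1}$ with the Bernoulli measure which gives $+1$ probability $\frac15$. Write $\pm\omega$ for the sequence $\omega$ preceded by $\pm1$. Then
\[(\mathscr{L}\phi)(j,\omega)=\tfrac25\phi(j+1,-\omega)+\begin{cases}\frac25\phi(j-1,+\omega)&\text{if }j\geq1,\\ \frac45\phi(0,-\omega)&\text{if }j=0.\end{cases}\]
The underlying random walk is irreducible, and the unique invariant density is $\chi(j,\omega)=\frac32\cdot2^{-j}$.

Let $\mathfrak{X}$ be the space of bounded functions which are Lipschitz in $\omega$, uniformly in $j$, for the metric $2^{-\min\{i\colon\omega_i\neq\omega_i'\}}$. Properties O\ref{it:embed}--O\ref{it:inv} are clear. The operator $\mathscr{L}$ multiplies Lipschitz constants by at most $\frac35$. On the invariant subspace of functions of $j$ alone, it is a rank-one perturbation of an operator of norm $\frac45$. Its essential spectral radius is thus at most $\frac45$, so O\ref{it:gap} holds, as do the hypotheses on the operator in \cite{Mo25}.

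Let $G=Y$ be the multiplicative group $(0,\infty)$, and for an integer $q\geq2$ put $h(j,\omega):=2^{qj}$. The cocycle $A=(h\circ T)/h$ depends only on $\omega_0$ and on whether $j=0$, so it is of class $\mathfrak{X}$. However $h$ is not even $\nu$-integrable, and $\chi^ph\in\mathfrak{X}$ only when $p\geq q$.

Finally, properness cannot be omitted. Let $T$ be the doubling map of $\mathbb{R}/\mathbb{Z}$, let $\mathfrak{X}$ be the Lipschitz functions, and let $\frac12<a<1$. The Weierstrass function $h(x)=\sum_{n\geq0}a^n\cos(2^{n+1}\pi x)$ satisfies
\[h(Tx)=a^{-1}\big(h(x)-\cos2\pi x\big).\]
This is F\ref{it:cocycle} for a smooth cocycle of affine maps of $Y=\mathbb{R}$, and here $\chi=1$. But $h$ is not equal a.e.\ to a Lipschitz function, since its Fourier coefficient at $2^n$ is $a^n/2$.

\end{document}
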